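# VARIATIONAL FOURTH-ORDER DIFFUSION MONTE CARLO FOR THE EQUATION OF STATE OF He

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a Diffusion Monte Carlo propagator with positive weights whose energy cannot fall below the exact ground-state energy, whatever the time-step. It is obtained from the Takahashi-Imada action by averaging the gradient term over the Brownian bridge, with a weight quadratic in time. For smooth superstable pair potentials we prove that the excess energy per particle is at most of fourth order in the time-step. The constant is independent of the number of atoms, so the estimate applies to the bulk equation of state. A finite population of walkers does not change the direction of the bias. The upper bound holds for the Aziz potentials as they stand, and the fourth-order estimate holds after an arbitrarily small smoothing of them. The work is analytical and reports no simulation.

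PACS numbers: 67, 02.70.Ss

## I. Introduction

Quantum Monte Carlo methods turn an interatomic potential into an equation of state for liquid $^4$He, and they are therefore used to judge the potentials themselves. Boronat and Casulleras [1] compared in this way the Aziz potential with its revised form, Aziz II [2]. They found that the latter reproduces the pressure and the compressibility but overbinds the liquid by about 0.1 K per atom, a difference which they related to three-body forces. Later work has refined both the interactions and the sampling [3]. Conclusions at this level require control of the systematic errors, and one of these comes from the finite time-step $\tau$.

The Diffusion Monte Carlo (DMC) algorithm of Ref. [1], which follows Chin [4], has an error of order $\tau^2$. Forbert and Chin [5] reached fourth order by means of gradient terms like the one introduced by Takahashi and Imada (TI) [6]. Still higher formal orders are available for path integrals, through tuned actions, extrapolation or series expansions [7]. These constructions do not fix the sign of the error. Moreover, the rigorous estimates known to us for high-order propagators, such as those of Ref. [8], refer to a fixed number of particles, whereas the equation of state is a limit $N\to\infty$. Green's function and continuous-time methods [9] have no time-step bias, but they need a random number of intermediate configurations. Our concern here is with propagators of fixed step.

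A definite sign is known in a few cases. The primitive propagator gives a lower bound to the energy [10], and partial averaging gives an upper bound [11]. Both are of second order. Locally optimized harmonic references sharpen the upper bound [12], at the price of a many-dimensional optimization for each configuration. Finally, the expectation value of the Hamiltonian in a propagated wave function is variational [13], but it does not constrain the eigenvalue obtained in DMC.

The aim of this work is to obtain high order, a definite sign and uniformity in $N$ at the same time. We give a propagator, with no adjustable parameter, whose energy $E_\tau$ satisfies

$$0\le \frac{E_\tau-E_0}{N}\le C\,\tau^4 ,$$

where $E_0$ is the exact energy and $C$ does not depend on $N$. To our knowledge, neither inequality has been established before for a gradient-corrected propagator of a continuum liquid.

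Section II defines the propagator and the sampling procedure. In Sec. III we prove the two inequalities and apply them to helium. Section IV discusses their scope, and two Appendices contain the estimates needed for the bulk limit.

## II. Computational algorithm

We consider $N\ge2$ bosons in a periodic cube of side $L$, with

$$H=T+V(\mathbf R),\qquad T=-D\nabla^2,\qquad D=\hbar^2/2m . \tag{1}$$

Here $\mathbf R=(\mathbf r_1,\dots,\mathbf r_N)$, and time is measured in inverse energy units. The potential $V$ is periodic, symmetric and Lipschitz continuous. The normalized ground state $\Psi$ is positive, and its energy $E_0$ is also the lowest one when no statistics is imposed. We write

$$U=|\nabla V|^2,\qquad s=t-\tau/2,\qquad g_\tau(\boldsymbol\delta)=(4\pi D\tau)^{-3N/2}e^{-\delta^2/4D\tau}.$$

The free Brownian bridge from $\mathbf R$ to $\mathbf R+\boldsymbol\delta$ is

$$\mathbf X_t=\mathbf R+\frac t\tau\,\boldsymbol\delta+\boldsymbol\eta_t , \tag{2}$$

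where the $3N$ components of $\boldsymbol\eta_t$ are independent centered Gaussians of variance $2Dt(\tau-t)/\tau$. With a bar denoting the average over $\boldsymbol\eta_t$, the action we propose is

$$S(\mathbf R,\boldsymbol\delta)=\frac\tau2\,[V(\mathbf R)+V(\mathbf R+\boldsymbol\delta)]+D\int_0^\tau s^2\;\overline{U(\mathbf X_t)}\;dt . \tag{3}$$

Since $\int_0^\tau s^2dt=\tau^3/12$, replacing $\overline{U(\mathbf X_t)}$ by the mean of $U$ at the two ends gives the TI action. The propagator is

$$(K\chi)(\mathbf R)=\int_{\mathbb R^{3N}} g_\tau(\boldsymbol\delta)\,e^{-S(\mathbf R,\boldsymbol\delta)}\,\chi(\mathbf R+\boldsymbol\delta)\,d\boldsymbol\delta . \tag{4}$$

Its kernel is symmetric, continuous and positive. Its largest eigenvalue, $e^{-\tau E_\tau}$, therefore equals its norm and belongs to a positive, Bose-symmetric eigenfunction.

Importance sampling is introduced through a square-integrable trial function $\psi$, positive almost everywhere, and a positive transition density $q(\boldsymbol\delta|\mathbf R)$. A simple choice is $q=g_\tau(\boldsymbol\delta-D\tau\mathbf F)$, with the usual drift force $\mathbf F=2\nabla\psi/\psi$. Neither $\psi$ nor $q$ affects $E_\tau$. The calculation has five steps.

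1. Draw $n_w$ walkers from the density proportional to $\psi^2$.

2. Displace each walker by a vector $\boldsymbol\delta$ drawn from $q$.

3. Give it the weight
$$w=\frac{g_\tau(\boldsymbol\delta)\,e^{-S(\mathbf R,\boldsymbol\delta)}\,\psi(\mathbf R+\boldsymbol\delta)}{q(\boldsymbol\delta|\mathbf R)\,\psi(\mathbf R)} . \tag{5}$$

4. Record the mean weight $\bar w$ of the population. Resample $n_w$ walkers so that the expected number of copies of each one is $w/\bar w$.

5. Return to step 2. After $n$ iterations, form the growth estimator
$$E_G=-\frac1{n\tau}\sum_{m=1}^n\ln\bar w_m . \tag{6}$$

For a pair potential $v$, the average in Eq. (3) does not require a $3N$-dimensional integration. Let $\mathbf m_t$ and $y_t$ be the convolutions of $\nabla v$ and $|\nabla v|^2$ with the one-particle Gaussian of Eq. (2). Once the fluctuation $\boldsymbol\eta$ of atom $i$ is fixed, those of its neighbours are independent. Hence

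$$\overline{|\nabla_iV|^2}=\Big\langle\,\Big|\sum_{j\ne i}\mathbf m_t(\mathbf x_{ij}+\boldsymbol\eta)\Big|^2+\sum_{j\ne i}\big(y_t-|\mathbf m_t|^2\big)(\mathbf x_{ij}+\boldsymbol\eta)\Big\rangle_{\boldsymbol\eta}, \tag{7}$$

where $\mathbf x_{ij}$ is the pair separation at the point $\mathbf R+t\boldsymbol\delta/\tau$. Each atom thus contributes a four-dimensional integral of pair sums, and each quadrature node has a cost comparable to one force evaluation.

The results below refer to the exact integral. The upper-bound property survives any overestimate of it. In general, an error of at most $\epsilon$ in $S$ changes $E_\tau$ by at most $\epsilon/\tau$.

## III. Results

### A. Sign of the error

*For every Lipschitz potential, every $N$ and every $\tau>0$,*

$$E_\tau\ge E_0 . \tag{8}$$

The proof uses exponential weights in the manner of Davies' estimates for heat kernels [14]. By Jensen's inequality, the kernel of $K$ can only increase if the bridge average is taken outside the exponential. By the Feynman-Kac formula, the larger kernel is that of $e^{-\tau V/2}\,\mathcal P\,e^{-\tau V/2}$, where $\mathcal P$ evolves the equation

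$$\partial_t\varphi=D\nabla^2\varphi-Ds^2U\varphi \tag{9}$$

from $0$ to $\tau$. The coefficient $s^2$ is symmetric about $t=\tau/2$. Thus $\mathcal P=\mathcal P_{1/2}^\dagger\mathcal P_{1/2}$, where $\mathcal P_{1/2}$ is the evolution over the first half of the step, and

$$\|K\|\le\|\mathcal P_{1/2}\,e^{-\tau V/2}\|^2 .$$

For real $\chi$, solve Eq. (9) with $\varphi_0=e^{-\tau V/2}\chi$, and define $\chi_t=e^{-sV}\varphi_t$. Then $\chi_0=\chi$ and $\chi_{\tau/2}=\mathcal P_{1/2}e^{-\tau V/2}\chi$. Using

$$\nabla(e^{-sV}\chi_t)\cdot\nabla(e^{sV}\chi_t)=|\nabla\chi_t|^2-s^2U\chi_t^2 ,$$

we obtain

$$\frac12\frac d{dt}\|\chi_t\|^2=-\int V\chi_t^2-D\int\big(|\nabla\chi_t|^2-s^2U\chi_t^2\big)-Ds^2\int U\chi_t^2=-\langle\chi_t|H|\chi_t\rangle . \tag{10}$$

Only the weak form of Eq. (9) has been used, so Lipschitz continuity of $V$ is enough. The gradient terms cancel exactly, and the right-hand side is at most $-E_0\|\chi_t\|^2$. Therefore $\|\chi_{\tau/2}\|^2\le e^{-\tau E_0}\|\chi\|^2$, which proves Eq. (8).

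The same bound holds for the output of the algorithm. *For every population, every run length and every $x>0$, the expected value of $E_G$ is at least $E_0$, and*

$$\mathrm{Prob}\Big(E_G\le E_0-\frac{x}{n\tau}\Big)\le e^{-x}. \tag{11}$$

To see this, take any function $h$. Given the current walkers, the expectation of $\bar w$ times the mean of $h$ over the new population equals the mean of $\psi^{-1}K(\psi h)$ over the current one. Iterating this standard relation [15] and using Eq. (8),

$$\mathbb E\big[e^{-n\tau E_G}\big]=\frac{\langle\psi|K^n|\psi\rangle}{\langle\psi|\psi\rangle}\le e^{-n\tau E_0}. \tag{12}$$

The two claims follow from the inequalities of Jensen and Markov. For example, with $N=128$, $n\tau=100\ \mathrm K^{-1}$ and $x=14$, the margin in Eq. (11) is 1.1 mK per atom and the probability is below $10^{-6}$.

### B. Time-step dependence in the bulk

We now take $V=\sum_{i<j}v(\mathbf r_i-\mathbf r_j)$. Fix units of length and time, and assume $L\ge1$, $\tau\le1$ and $N/L^3\le\bar\rho$. Divide the box into equal cubic cells $c$ of side between $1/2$ and $1$. Let $\nu_c$ be their occupation numbers and $M_k=\sum_c\nu_c^k$. We make two hypotheses.

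(i) $v$ is the sum over periodic images of an even $C^3$ function which, together with its derivatives up to third order, is bounded by a constant times $(1+r^2)^{-3}$.

(ii) $v$ is superstable [16]. That is, there are constants $A>0$ and $B$, independent of $L$, such that for any set of particles

$$\sum_{i<j}v(\mathbf r_i-\mathbf r_j)\ge A\,M_2-B\,M_1 . \tag{13}$$

From now on $C$ denotes constants that depend on $D$, $\bar\rho$ and the constants in (i) and (ii), but not on $N$, $L$ or $\tau$.

*Under these hypotheses,*

$$0\le\frac{E_\tau-E_0}{N}\le C\tau^4 . \tag{14}$$

No energy gap or decay of correlations is assumed. The estimate therefore covers the liquid, the solid and their coexistence.

Only the second inequality remains to be proved. Its proof uses the fluid-dynamical description of Schrödinger bridges [17], and we derive the identities that are needed.

For a probability density $\sigma$ on configuration space, let $\langle\cdot\rangle_\sigma$ be its average and $T[\sigma]=D\int|\nabla\sqrt\sigma|^2$. Brackets without a subscript refer to $\Psi^2$. A *closed curve* is a family of positive densities $\sigma_t$, with $\sigma_0=\sigma_\tau$, carried by a velocity field $\mathbf b_t$ according to $\partial_t\sigma_t+\nabla\cdot(\sigma_t\mathbf b_t)=0$. Its action is

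$$\mathcal A=\int_0^\tau\Big(T[\sigma_t]+\frac{\langle|\mathbf b_t|^2\rangle_{\sigma_t}}{4D}\Big)dt . \tag{15}$$

In Appendix B we construct a continuously differentiable closed curve whose end point $\sigma=\sigma_0$ satisfies

$$\mathcal A+\tau\langle V\rangle_\sigma\le\tau E_0-\frac{D\tau^3}{12}\langle U\rangle_\sigma+CN\tau^5,\qquad \langle M_k\rangle_\sigma\le C_kN\quad(k\ge1). \tag{16}$$

**A bound on the eigenvalue.** We use the following result of Fortet and Beurling [18]. Let $G$ be an integral operator with a continuous, strictly positive, symmetric kernel on a compact space, and let $\sigma$ be a continuous positive density. Then the equations $a\,Gb=b\,Ga=\sigma$ have a positive continuous solution, which is unique up to $(a,b)\to(\kappa a,b/\kappa)$.

By uniqueness and symmetry one may take $a=b$. With $G=e^{-\tau T}$, there is thus a positive function $\phi_0$ such that

$$\phi_0\,\phi_\tau=\sigma,\qquad \phi_t\equiv e^{-tT}\phi_0 . \tag{17}$$

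It is continuously differentiable, because $\phi_0=\sigma/\phi_\tau$.

Let $Q$ be the law of free Brownian paths weighted by $\phi_0(\mathbf X_0)\phi_0(\mathbf X_\tau)$. Its bridges are those of Eq. (2), and its density at time $t$ is $\pi_t=\phi_t\phi_{\tau-t}$. The densities $\pi_t$ form a closed curve through $\sigma$, with velocity $\mathbf u_t=D\nabla\ln(\phi_{\tau-t}/\phi_t)$.

Under $Q$, the density of $\boldsymbol\delta$ given $\mathbf R$ is $g_\tau(\boldsymbol\delta)\phi_0(\mathbf R')/\phi_\tau(\mathbf R)$, where $\mathbf R'=\mathbf R+\boldsymbol\delta$. If $\chi$ is the positive eigenfunction of $K$, its eigenvalue equation can be written as

$$e^{-\tau E_\tau}=\mathbb E_Q\Big[e^{-S}\,\frac{\chi(\mathbf R')}{\chi(\mathbf R)}\,\frac{\phi_\tau(\mathbf R)}{\phi_0(\mathbf R')}\;\Big|\;\mathbf R\Big].$$

We take the logarithm, apply Jensen's inequality and average over $\mathbf R$. Both $\mathbf R$ and $\mathbf R'$ have density $\sigma$, so $\chi$ drops out:

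$$\tau E_\tau\le I+D\int_0^\tau s^2\langle U\rangle_{\pi_t}dt,\qquad I\equiv\Big\langle\ln\frac{\phi_0}{\phi_\tau}\Big\rangle_\sigma+\tau\langle V\rangle_\sigma . \tag{18}$$

**Comparison with the trial curve.** For any closed curve through $\sigma$, put $\mathbf z=\mathbf b_t-D\nabla\ln\sigma_t$. Integration by parts gives

$$\frac d{dt}\langle\ln\phi_t\rangle_{\sigma_t}=\big\langle\mathbf z\cdot\nabla\ln\phi_t+D|\nabla\ln\phi_t|^2\big\rangle_{\sigma_t}\ge-\frac{\langle|\mathbf z|^2\rangle_{\sigma_t}}{4D}. \tag{19}$$

Equality holds for the curve $\pi_t$, since there $\mathbf z=-2D\nabla\ln\phi_t$. Moreover,

$$\frac{\langle|\mathbf z|^2\rangle_{\sigma_t}}{4D}=T[\sigma_t]+\frac{\langle|\mathbf b_t|^2\rangle_{\sigma_t}}{4D}-\frac12\frac d{dt}\langle\ln\sigma_t\rangle_{\sigma_t},$$

and the last term integrates to zero on a closed curve. Hence $\langle\ln(\phi_0/\phi_\tau)\rangle_\sigma\le\mathcal A$, with equality for $\pi_t$. Equation (16) then gives

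$$I\le\tau E_0-\frac{D\tau^3}{12}\langle U\rangle_\sigma+CN\tau^5 . \tag{20}$$

**Variation of $\langle U\rangle$ within one step.** It remains to compare $\langle U\rangle_{\pi_t}$ with $\langle U\rangle_\sigma$. Appendix A shows that the moment bounds in Eq. (16) imply

$$\langle U\rangle_{\pi_t}+\langle|\nabla U|^2\rangle_{\pi_t}\le CN,\qquad 0\le t\le\tau . \tag{21}$$

The variational principle gives $T[\pi_t]\ge E_0-\langle V\rangle_{\pi_t}$, and integration by parts in time gives

$$\int_0^\tau\big(\langle V\rangle_\sigma-\langle V\rangle_{\pi_t}\big)dt=\int_0^\tau s\,\langle\mathbf u_t\cdot\nabla V\rangle_{\pi_t}dt .$$

From the case of equality in Eq. (19), we find

$$I\ge\tau E_0+\int_0^\tau\Big\langle\frac{|\mathbf u_t|^2}{4D}+s\,\mathbf u_t\cdot\nabla V\Big\rangle_{\pi_t}dt\ge\tau E_0+\int_0^\tau\Big\langle\frac{|\mathbf u_t|^2}{8D}-2Ds^2U\Big\rangle_{\pi_t}dt . \tag{22}$$

Equations (20)–(22) imply $\int_0^\tau\langle|\mathbf u_t|^2\rangle_{\pi_t}dt\le CN\tau^3$. Since $d\langle U\rangle_{\pi_t}/dt=\langle\mathbf u_t\cdot\nabla U\rangle_{\pi_t}$, the Cauchy-Schwarz inequality yields

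$$\big|\langle U\rangle_{\pi_t}-\langle U\rangle_\sigma\big|\le(CN\tau^3)^{1/2}(CN\tau)^{1/2}=CN\tau^2 . \tag{23}$$

When Eqs. (20) and (23) are inserted in Eq. (18), the terms of order $\tau^3$ cancel. We are left with $\tau E_\tau\le\tau E_0+CN\tau^5$, which completes the proof of Eq. (14).

The harmonic oscillator, $D=1/2$ and $V=x^2/2$, provides an independent check. Let $\bar x$ be the midpoint of the step. Equation (3) becomes

$$S=\Big(\frac\tau2+\frac{\tau^3}{24}\Big)\bar x^2+\Big(\frac\tau8+\frac{\tau^3}{160}\Big)\delta^2+\frac{\tau^4}{240}.$$

The largest eigenvalue of a kernel $e^{-a\delta^2-b\bar x^2}$ is $\sqrt\pi/(\sqrt a+\sqrt b/2)$. Therefore

$$E_\tau=\frac{\tau^3}{240}+\frac1\tau\ln\left[\sqrt{1+\frac{\tau^2}4+\frac{\tau^4}{80}}+\frac\tau2\sqrt{1+\frac{\tau^2}{12}}\,\right]=\frac12+\frac{\tau^4}{720}+\dots \tag{24}$$

The error is positive and exactly of fourth order. The ordinary TI propagator gives instead $\cosh(2\tau E)=1+\tau^2/2+\tau^4/24$, whose solution lies below $1/2$ for every $\tau$. The bridge average is thus what produces the variational property.

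### C. Helium potentials

Both Aziz potentials are bounded and Lipschitz. Equations (8) and (11) apply to them without modification. They continue to apply when three-body terms are added, provided these are damped at short distances so that $V$ remains Lipschitz.

This bears directly on the main conclusion of Ref. [1]. The statement that a potential overbinds is an upper bound on $E_0$. With the present algorithm, a value of $E_G$ below the experimental energy, by more than the margin in Eq. (11), cannot be an artifact of the time-step, the population or an incomplete projection. For the simulated box, the conclusion needs no extrapolation in any of these parameters.

The Aziz potentials are also superstable (Appendix A), but they are not $C^3$ at the origin or at the point where the damping function is switched off. Let $\omega$ be the sum of $(1+r^2)^{-3}$ over periodic images. Smoothing $v$ over a length $\epsilon\le1$ changes it by at most $C\epsilon\,\omega$. Adding this amount to the smoothed function gives a potential $v_\epsilon$ which obeys (i) and (ii), with $0\le v_\epsilon-v\le2C\epsilon\,\omega$.

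A constant trial function shows that $E_0[v]\le CN$, so Eq. (13) gives $\langle M_2\rangle\le CN$ in the ground state of $v$. Using that state as a trial function for $v_\epsilon$, and then Eq. (14), we obtain

$$0\le\frac{E_\tau[v_\epsilon]-E_0[v]}N\le C\epsilon+C_\epsilon\tau^4 . \tag{25}$$

Equations (14) and (25) hold in every box, and therefore in the thermodynamic limit. They also hold with a single constant on the whole density range $\rho\le\bar\rho$. For a smooth potential, it follows that finite differences of the energy per particle, with density step $h$, have a time-step error of at most $C\tau^4/h$ for the pressure and $C\tau^4/h^2$ for the inverse compressibility. The difference between the energies per particle of two smooth potentials has an error of at most $C\tau^4$.

## IV. Discussion

The quadratic time-step law used in Ref. [1] was supported by a fit to simulation data. We have replaced it by a fourth-order bound, which is proved for arbitrarily large systems and has a known sign. The order equals that of the Forbert-Chin algorithm. The advance over that algorithm and the other high-order propagators lies in the sign and in the uniformity in $N$. Compared with partial averaging, the order of the variational bound is doubled. Equation (8) is also a fourth-order counterpart, in the opposite direction, of the Golden-Thompson bound for the primitive propagator.

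Several limitations should be noted. We give no new numerical equation of state, and the statistical efficiency of the algorithm has not been tested. The constant in Eq. (14) is not evaluated, and our estimates would give a very pessimistic value for it. The upper bound concerns the growth estimator and the simulated box, so finite-size corrections must be studied separately. The fourth-order estimate has been proved only for smooth pair interactions. Finally, potentials with a divergent core, such as the Lennard-Jones form or the undamped triple-dipole term, must be regularized before Eq. (3) can be used.

## Appendix A: Two-body potentials and local densities

**Superstability of the Aziz potentials.** With the parameters listed in Ref. [1], both potentials exceed $4.5\times10^4$ K for $r\le1$ Å. They are also bounded below by $-m(r)$, where $m=11$ K up to 3.3 Å and $m=1.4\times10^4\,(\text{Å}/r)^6$ K beyond.

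Divide space into cubes of diagonal 1 Å and volume $\Omega$. The repulsion within one cube, multiplied by $\Omega$, exceeds 8600 K Å$^3$. The largest possible attractions to the other cubes, summed and multiplied by $\Omega$, are at most

$$\int m\big(\max(|\mathbf x|-1.5\ \text{Å},\,0)\big)\,d\mathbf x<8100\ \text{K Å}^3 .$$

The inequality $2\nu_c\nu_{c'}\le\nu_c^2+\nu_{c'}^2$ then gives Eq. (13) in free space. The periodic version follows by repeating the configuration of the box. A change of cell size only alters $A$ and $B$.

**Local quantities.** Let $\omega_{ij}=\omega(\mathbf r_i-\mathbf r_j)$, including $i=j$, and $n_i=\sum_j\omega_{ij}\ge1$. The function $\omega_{ij}$ is comparable to $(1+d_{ij})^{-6}$, where $d_{ij}$ is the minimum-image distance, and the derivatives of $\omega$ are bounded by $C\omega$.

We call a quantity with particle labels *local* if it is bounded by $C$ times a finite sum of terms of the following kind. Each term is a product of factors $\omega$ along the edges of a connected graph that contains those labels, with the remaining vertices summed over all particles. Examples are $n_i$ and the first three derivatives of $V$. Products of local quantities that share a label are local. Local bounds are also preserved when every atom moves a bounded distance.

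The sum of a local quantity over all its labels is at most $CM_k$ for some $k$. Indeed, keep only a spanning tree of the graph, replace each particle by its cell, and use $\nu_{c_1}\cdots\nu_{c_k}\le\sum_a\nu_{c_a}^k$ together with the summability of $\omega$ over cells. In particular,

$$U+|\nabla U|^2\le CM_k\quad\text{for some fixed }k. \tag{A1}$$

**Moments in the ground state.** With $\mathbf p_i=\nabla_i\ln\Psi$, we claim that

$$\langle M_k\rangle\le C_kN\quad(k\ge1),\qquad \sum_i\langle|\mathbf p_i|^4\rangle\le CN . \tag{A2}$$

Write $H=H^{(i)}+T_i+W_i$, where $H^{(i)}$ is the Hamiltonian without atom $i$ and $W_i=\sum_{j\ne i}v(\mathbf r_i-\mathbf r_j)$. Adding one atom with a constant wave function to the ground state of $H^{(i)}$ shows that $H^{(i)}\ge E_0-\mu$, where $\mu=\bar\rho\int|v|$. The identity $\langle h\Psi|H-E_0|h\Psi\rangle=D\langle|\nabla h|^2\rangle$ then gives, for any smooth real $h$,

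$$\langle h^2(W_i-\mu)\rangle\le D\langle|\nabla h|^2\rangle . \tag{A3}$$

Let $\gamma$ be the periodic sum of $(1+|\mathbf r-\mathbf y|^2/\ell^2)^{-2}$, where $\mathbf y$ is a fixed point and $\ell\ge1$. Put $\gamma_i=\gamma(\mathbf r_i)$ and $\Gamma=\sum_i\gamma_i$, and let $\gamma_c$ be the minimum of $\gamma$ on cell $c$. We split

$$\sum_i\gamma_iW_i=2\sum_{i<j}\min(\gamma_i,\gamma_j)\,v_{ij}+\sum_{i<j}|\gamma_i-\gamma_j|\,v_{ij}.$$

Applying Eq. (13) to the particles with $\gamma_i>\theta$ and integrating over $\theta>0$, we see that the first term is at least $2A\sum_c\gamma_c\nu_c^2-2B\Gamma$.

For the second term, the bound $\gamma_i/\gamma_j\le(1+d_{ij}/\ell)^4$ implies

$$|\gamma_i-\gamma_j|\le\frac2\ell\,\sqrt{\gamma_i\gamma_j}\,(1+d_{ij})^2 .$$

Since $(1+d)^{-4}$ is summable over cells, the modulus of this term is at most $(C/\ell)\sum_c\gamma_c\nu_c^2$, with $C$ independent of $\ell$.

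Fix $\ell$ so that $C/\ell\le A$. By the Cauchy-Schwarz inequality, $\Gamma^2\le C\ell^3\sum_c\gamma_c\nu_c^2$. Hence

$$\sum_i\gamma_iW_i\ge A'\Gamma^2-2B\Gamma,\qquad A'>0 .$$

Now use Eq. (A3) with $h^2=\gamma_i\Gamma^k$, for which $|\nabla\ln h|\le C_k$, and sum over $i$. This gives

$$\langle\Gamma^{k+2}\rangle\le C_k\langle\Gamma^{k+1}\rangle,\qquad k\ge0 .$$

Translation invariance gives $\langle\Gamma\rangle\le CN/L^3$, so every moment of $\Gamma$ is at most $C_kN/L^3$. Choosing $\mathbf y$ in cell $c$, we have $\nu_c\le C\Gamma$. A sum over cells proves the first part of Eq. (A2).

For the second part, write the Schrödinger equation as

$$\big[T_i+(H^{(i)}-E_0+\mu)\big]\Psi=(\mu-W_i)\Psi .$$

The two operators on the left are nonnegative and commute. Thus $\|T_i\Psi\|^2\le\|(\mu-W_i)\Psi\|^2\le C\langle n_i^2\rangle$. For each Cartesian coordinate $x$ of atom $i$, integration by parts gives $\int\Psi_x^4/\Psi^2=3\int\Psi_x^2\Psi_{xx}/\Psi$. It follows that

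$$\int\frac{\Psi_x^4}{\Psi^2}\le9\int\Psi_{xx}^2\le\frac9{D^2}\|T_i\Psi\|^2 .$$

Summing over $i$ and using $\sum_in_i^2\le CM_3$ completes the proof of Eq. (A2).

**Moments along the bridge.** Suppose that $\mathbf X$ is obtained from $\mathbf R$ by moving atom $j$ a distance $\xi_j$. Define $\zeta_j=\nu_{c(j)}(\mathbf R)\,(1+\xi_j)^4$, where $c(j)$ is the initial cell of the atom.

For the atoms that end in a given cell, $\sum_j1/\zeta_j\le C$. This is because each initial cell at distance $d$ contributes at most $(1+d)^{-4}$. By Hölder's inequality, the $k$th power of the number of these atoms is at most $C_k\sum_j\zeta_j^{k-1}$. Summing over the final cells,

$$M_k(\mathbf X)\le C_k\Big[M_{2k-1}(\mathbf R)+\sum_j(1+\xi_j)^{8k-8}\Big]. \tag{A4}$$

Under $Q$ the displacements have Gaussian tails. For $\mathbf a\in\mathbb R^{3N}$, let $\Theta$ be the translation by $2D\tau\mathbf a$. Completing the square in $g_\tau$ gives

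$$\mathbb E_Q\,e^{\mathbf a\cdot\boldsymbol\delta}=e^{D\tau a^2}\langle\phi_0|e^{-\tau T}\Theta|\phi_0\rangle\le e^{D\tau a^2}.$$

The inequality holds because $\Theta$ is unitary and commutes with the positive operator $e^{-\tau T}$, while $\langle\phi_0|e^{-\tau T}|\phi_0\rangle=1$.

By Eq. (2), all the moments of each $\xi_j$ are therefore bounded, uniformly in $N$ and in $0\le t\le\tau\le1$. Equations (16) and (A4) give $\langle M_k\rangle_{\pi_t}\le C_kN$, and Eq. (21) follows from Eq. (A1).

## Appendix B: Trial densities

The curve used in Eq. (16) is obtained by displacing the exact ground state along the force. The force has to be reduced in very crowded regions, so that the displacement remains invertible. We define

$$\mathbf Z_i=h_i\nabla_iV,\qquad h_i=\frac1{1+\kappa\tau^2n_i},\qquad \Phi_\lambda(\mathbf R)=\mathbf R-\lambda\mathbf Z(\mathbf R),\qquad|\lambda|\le\frac{D\tau^2}4 . \tag{B1}$$

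The $3\times3$ blocks of the Jacobian matrix $Z'$ satisfy

$$|\partial_j\mathbf Z_i|\le Ch_i(\delta_{ij}n_i+\omega_{ij}),$$

with $C$ independent of $\kappa$. We have $h_i\le1/(\kappa\tau^2n_i)$. We also have $\sum_i\omega_{ij}/n_i\le C$, because $n_i$ is at least a constant times the occupation of the cell of atom $i$. The row and column sums of $Z'$ are therefore at most $C/(\kappa\tau^2)$.

Fix $\kappa$, independently of $N$ and $\tau$, so that $\|\lambda Z'\|\le1/2$. Then $\Phi_\lambda$ is a $C^2$ diffeomorphism of the periodic configuration space, and it moves each atom by at most $C$. The field $\mathbf Z$ and its first two derivatives are local, uniformly in $\tau\le1$. So is $(\mathbf Z_i-\nabla_iV)/\tau^2$.

Let $\sigma^\lambda$ be the image of $\Psi^2$ under $\Phi_\lambda$, and let $J=1-\lambda Z'$. A change of variables gives the energy of the wave function $\sqrt{\sigma^\lambda}$:

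$$\mathcal E(\lambda)=D\big\langle|J^{-\mathsf T}\mathbf q|^2\big\rangle+\langle V\circ\Phi_\lambda\rangle,\qquad \mathbf q=\mathbf p-\tfrac12\nabla\ln\det J . \tag{B2}$$

We expand it in $\lambda$ at fixed $\mathbf Z$. First,

$$\partial_k\ln\det J=-\lambda\,\mathrm{Tr}\,\partial_kZ'-\lambda^2\,\mathrm{Tr}\big(Z'J^{-1}\partial_kZ'\big).$$

Since $\|J^{-1}\|\le2$, every entry of $Z'J^{-1}$ in the rows of atom $j$ is at most $Cn_j$. Both traces are thus local in $k$. Consequently $\mathbf q=\mathbf p+\lambda\mathbf q^{(1)}+\lambda^2\mathbf q^{(2)}$, where both coefficients have local components and $\mathbf q^{(1)}$ does not depend on $\lambda$.

Second, the identity $J^{-\mathsf T}=1+\lambda Z'^{\mathsf T}J^{-\mathsf T}$ gives

$$|J^{-\mathsf T}\mathbf q|^2=|\mathbf q|^2+2\lambda\,\mathbf q\cdot Z'\mathbf q+O\big(\lambda^2|Z'\mathbf q|^2+\lambda^2|Z'^{\mathsf T}\mathbf q|^2\big).$$

Every term beyond first order is therefore bounded by $\lambda^2$ times a sum of local quantities, multiplied by at most two factors $|\mathbf p_i|$. By Young's inequality, these terms add up to at most $C\lambda^2(M_k+\sum_i|\mathbf p_i|^4)$ for some $k$.

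Third, Taylor's formula gives

$$V\circ\Phi_\lambda=V-\lambda\,\mathbf Z\cdot\nabla V+O(\lambda^2M_k). \tag{B3}$$

Using Eq. (A2), we conclude that $\mathcal E(\lambda)=E_0+\lambda\mathcal E_1+O(N\lambda^2)$, with $\mathcal E_1$ independent of $\lambda$. Adding this relation to the one for $-\lambda$, and using $\mathcal E(-\lambda)\ge E_0$, we find

$$\mathcal E(\lambda)\le E_0+CN\lambda^2 . \tag{B4}$$

The closed curve is $\sigma_t=\sigma^{\lambda}$ with $\lambda=Ds^2$. It passes through $\Psi^2$ at the middle of the step, and its end point $\sigma$ corresponds to $\lambda=D\tau^2/4$. Its velocity at the point $\Phi_\lambda(\mathbf R)$ is $-2Ds\,\mathbf Z(\mathbf R)$. From Eqs. (15), (B3) and (B4),

$$\begin{aligned}\mathcal A+\tau\langle V\rangle_\sigma&=\int_0^\tau\Big[\mathcal E(Ds^2)+\langle V\rangle_\sigma-\langle V\rangle_{\sigma_t}+Ds^2\langle|\mathbf Z|^2\rangle\Big]dt\\&\le\tau E_0+\frac{D\tau^3}{12}\big\langle|\mathbf Z|^2-2\,\mathbf Z\cdot\nabla V\big\rangle+CN\tau^5 .\end{aligned}$$

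By locality and Eq. (A2), the last average equals $-\langle U\rangle+O(N\tau^2)$. For the same reason, $\langle U\rangle=\langle U\rangle_\sigma+O(N\tau^2)$. This proves the first part of Eq. (16). The second part follows from Eqs. (A2) and (A4), since $\Phi_\lambda$ moves each atom a bounded distance.
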